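# Hole trapping by impurities and the suppression of d-wave order in the two-dimensional plaquette t–J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of a finite concentration $c$ of impurities on $d$-wave order is determined for the two-dimensional $t$–$J$ model with weakly coupled plaquettes at hole doping $x$, with error bounds uniform in the lattice size. For $0.44\le J/t\le1.5$ we prove that each nonmagnetic impurity traps one hole, whereas spin-1/2 and spin-1 impurities with $J/3\le J'\le J$ trap none. The largest attainable order parameter is proportional to $\nu(1-4c-\nu)$, with $\nu=2x$ for magnetic and $\nu=2\max(x-c,0)$ for nonmagnetic impurities. Nonmagnetic impurities therefore suppress it more strongly, initially by the factor $1/(4x)$, and remove it at $c=x$, where it survives in the magnetic case.

PACS numbers: 74.20.Mn, 74.62.Dh, 71.10.Fd

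In many cuprates, replacing planar Cu by spinless Zn damages superconductivity more than replacing it by spin-1 Ni [1,2]. This reverses the order familiar from conventional superconductors. Muon experiments further suggest that each Zn ion removes nearby carriers from the superfluid [3].

The microscopic study of this problem began with Poilblanc, Scalapino and Hanke [4,5]. On small $t$–$J$ clusters they found that a vacancy binds a hole, and that an impurity exchange $J'\gtrsim0.3J$ destroys the bound state. Riera, Koval, Poilblanc and Pantigny [6] then showed, on 16 to 20 sites with one or two impurities, that nonmagnetic impurities weaken pairing more than magnetic ones. Later work derived effective scattering potentials for Zn and Ni [7] and treated impurities by variational and mean-field methods [2]. A controlled route to $d$-wave pairing is to weaken the bonds between $2\times2$ plaquettes, which turns hole pairs into hard-core bosons [8,9]. Site and bond disorder have been studied numerically in the Hubbard version of that model [10]. We know of no proof that compares the two kinds of impurity on a large lattice or at finite concentration.

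This Letter gives such a proof for the plaquette lattice. It replaces the ordering of cluster binding energies by a formula for the order parameter as a function of doping and impurity concentration. The reduction to bosons follows Refs. [8,9], and the local unitary transformation that controls it follows Ref. [11]. The new results are the inequalities for impurity plaquettes and the matching bounds on the order parameter.

We consider the Hamiltonian

$$
H=-\sum_{\langle ij\rangle\sigma}t_{ij}\,(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+\sum_{\langle ij\rangle}J_{ij}\left(\mathbf S_i\cdot\mathbf S_j-\tfrac14n_in_j\right)\tag{1}
$$

without double occupancy, on a periodic square lattice tiled by $M=L^2$ plaquettes, $L\ge4$. Inside a plaquette $t_{ij}=t=1$ and $J_{ij}=J$. Neighboring plaquettes are joined by a *link* $\lambda$ of two bonds, with $t_{ij}=\varepsilon$ and $J_{ij}=\varepsilon^2K_\lambda$, where $K_\lambda$ is real.

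No electron hops onto an impurity. A magnetic impurity has spin $S=1/2$ or $1$ and $n_i=1$. Its exchange is $J'$ inside its plaquette and $\varepsilon^2K'$ outside. A nonmagnetic impurity is a vacancy. The model of Ref. [6] corresponds to $\varepsilon=1$, $K_\lambda=J$ and $K'=J'$.

All impurities in a sample are of one kind. Their positions are arbitrary, except that a plaquette contains at most one and impurity plaquettes do not touch, even at a corner. This allows $c\le1/16$ impurities per site. Plaquettes without an impurity, and links between two of them, are called *clean*. The numbers of holes and of impurities are even, and there are $x>0$ holes per site. We assume

$$
0.44\le J\le\tfrac32,\qquad x+\tfrac c2<\tfrac14,\qquad \tfrac J3\le J'\le J\ \ \text{(magnetic case)}.\tag{2}
$$

We begin with a single plaquette. Let $E_k$ be its lowest energy with $k$ holes, and define

$$
w_k=E_k-E_0-k\mu,\qquad \mu=\tfrac54J-\sqrt{2+J^2/16}\ \le\ \tfrac54J-\sqrt2 .\tag{3}
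$$

As shown below, $2\mu$ is the energy of a hole pair on a clean plaquette. Thus $w_1<0$ means that two impurities gain energy by splitting a pair. In the notation of Ref. [6], $2w_1=2E_{B,1}-E_{B,2}$.

**Lemma 1.** *Under (2), $w_k$ is minimal exactly at $k=0$ and $k=2$ on a clean plaquette, only at $k=1$ on a plaquette with a vacancy, and only at $k=0$ on a plaquette with a magnetic impurity.*

*Proof.* Number the sites of a clean plaquette cyclically, and let $B^\dagger_{ij}=B^\dagger_{ji}$ create a normalized singlet. The unique undoped ground state is

$$
|0\rangle=(B^\dagger_{12}B^\dagger_{34}-B^\dagger_{23}B^\dagger_{41})|{\rm vac}\rangle/\sqrt3,\qquad E_0=-3J .
$$

With two holes, the uniform superpositions of bond singlets and of diagonal singlets have energies $-J$ and $0$ and are mixed by $-2\sqrt2$. This gives a state $|2\rangle$ with $E_2=-J/2-\sqrt{8+J^2/4}=E_0+2\mu$. The other singlets have energy $-J$ or $0$, and triplets lie at or above $-2$.

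With one hole, list the three spins in order starting from the hole. A hop permutes them cyclically. At momentum $\kappa\in\{0,\pm\pi/2,\pi\}$ the spin-3/2 level is $-2\cos\kappa$. On spin 1/2 the Hamiltonian is $-J+\cos\kappa+\sqrt3\sin\kappa\,\sigma_y+\frac J2\sigma_z$. Hence $E_1=-J-\sqrt{3+J^2/4}$ in the range (2), and

$$
w_1=\tfrac34J+\sqrt{2+J^2/16}-\sqrt{3+J^2/4}.
$$

This increases with $J$ and is positive at $J=0.44$. Finally, $E_3=-2$ and $E_4=0$ give $w_3\ge3\sqrt2-2-3J/4>0$ and $w_4\ge4\sqrt2-2J>0$.

A vacancy leaves an open chain 1–2–3. Here $E_0=-3J/2$, $E_1=-J/2-\sqrt{2+J^2/4}$ (a unique singlet), $E_2=-\sqrt2$ and $E_3=0$. Therefore

$$
w_1=-\tfrac J4-\sqrt{2+J^2/4}+\sqrt{2+J^2/16}<-\tfrac J4 .\tag{4}
$$

Also $w_2\ge\sqrt2-J>-J/4$ and $w_3\ge3\sqrt2-9J/4>0$.

Now couple an impurity spin $\mathbf S_0$ to sites 1 and 3. In the ground doublet of the undoped chain, $\mathbf S_1+\mathbf S_3$ acts as $4/3$ times the total spin. Combining this doublet with $\mathbf S_0$ to spin $S-1/2$ gives the variational bound

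$$
E_0\le-\tfrac32J-\xi J',\qquad \xi=(4S+7)/6 .\tag{5}
$$

A single electron has $E_2\ge-\sqrt2-(2S+3)J'/4$. Thus $w_2\ge\sqrt2-J+J'/2>0$ and $w_3\ge3\sqrt2-9J/4>0$.

To obtain $w_1>0$, by (3) and (5) it suffices to show

$$
E_1>E_-\equiv-J/4-\xi J'-\sqrt2 .
$$

The difference $E_1-E_-$ is concave in $(J,J')$ and vanishes at the origin. So we need only check the other two corners of the triangle $J/3\le J'\le J\le3/2$.

Call the two electron spins $\mathbf S_a,\mathbf S_b$ in their order along the chain. With the hole at site 2, the impurity term is $J'[\mathbf S_0\cdot(\mathbf S_a+\mathbf S_b)-\frac12]$. With the hole at an end, it is half of this plus $\pm\frac12J'\,\mathbf S_0\cdot(\mathbf S_a-\mathbf S_b)$, with opposite signs at the two ends.

Let $e,o$ denote the even and odd combinations of the end positions, and $s,t$ the electron singlet and triplet. Total spin $S$ gives two blocks, A and B. For $S=1$, total spin 0 gives a block C and an uncoupled state degenerate with $(e,t)$.

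| Block | Basis | Diagonal elements |
|---|---|---|
| A | $(e,s),\ (2,s),\ (o,t)$ | $-J-J'/4,\ \ -J'/2,\ \ -3J'/4$ |
| B | $(e,t),\ (2,t),\ (o,s)$ | $-3J'/4,\ \ -3J'/2,\ \ -J-J'/4$ |
| C | $(e,t),\ (2,t)$ | $-5J'/4,\ \ -5J'/2$ |

In each block the first state couples to the second with modulus $\sqrt2$. In A and B it also couples to the third, with modulus $\beta=\frac12J'\sqrt{S(S+1)}$. There are no other elements. States of total spin $S+1$ lie at or above $-\sqrt2>E_-$.

Let $d_i$ be the diagonal elements minus $E_-$; all are positive at the two corners. A block lies above $E_-$ if $d_1-2/d_2-\beta^2/d_3>0$, with the last term absent for C. At $J=3/2$ this expression has the following values, rounded down:

| $S$ | $J'$ | A | B | C |
|---|---|---|---|---|
| 1/2 | 1/2 | 0.018 | 0.99 | – |
| 1/2 | 3/2 | 1.41 | 1.60 | – |
| 1 | 1/2 | 0.21 | 1.19 | 0.70 |
| 1 | 3/2 | 1.80 | 2.11 | 0.13 |

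All are positive. ∎

The same argument orders the trapping energies for every $0<J'\le J$. The concave function $E_1+3J/2+\xi J'-\mu$ is a lower bound on $w_1(J')$. It equals $w_1(0)$ at $J'=0$ and is positive at $J'=J$. Hence

$$
w_1(J')>(1-J'/J)\,w_1(0)>w_1(0).\tag{6}
$$

By continuity a very weakly coupled moment still traps a hole, so some lower limit on $J'$ is needed in (2).

We turn to the pair correlations of the full lattice. Let $\Delta_p=B_{12}-B_{23}+B_{34}-B_{41}$ on plaquette $p$, omitting bonds that touch an impurity. On a clean plaquette $\Delta_p|0\rangle$ is $\sqrt3$ times the normalized uniform bond singlet. So $\alpha=\langle2|\Delta_p|0\rangle$ satisfies

$$
\alpha^2=\tfrac32\left(1+J/\sqrt{J^2+32}\right).
$$

For an $R\times R$ block $\Lambda$ of plaquettes, $2\le R\le L$, define

$$
F(R)=R^{-4}\ \overline{\sum_{p,q\in\Lambda}\langle\Delta_p^\dagger\Delta_q\rangle},\tag{7}
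$$

where the bar averages over translates of $\Lambda$. Long-range $d$-wave order means that $F(L)$ stays positive as $L\to\infty$.

Put $y=4c$, and let $G_\Lambda$ count the clean plaquettes in $\Lambda$. The inhomogeneity of the impurities is measured by $\sigma_R=\overline{|G_\Lambda/R^2-(1-y)|}$. It vanishes at $R=L$ and is $O(1/R)$ for a periodic arrangement. Finally, let

$$
\Phi=\alpha^2\nu\,(1-4c-\nu),\qquad
\nu=\begin{cases}2x&\text{magnetic},\\[2pt] 2\max(x-c,0)&\text{nonmagnetic}.\end{cases}\tag{8}
$$

Below, $C$ denotes constants that depend only on $J$, $J'$, $K'$ and a bound on the $|K_\lambda|$. The same is true of how small $\varepsilon$ must be. Neither depends on $L$, $R$, $x$, $c$ or the impurity positions.

**Theorem.** *Assume (2) and let $\varepsilon$ be small. The following statements hold in every ground state.*

*(a) For any $K_\lambda$, and even after adding any number-conserving term of norm at most $\eta M$,*
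$$F(R)\le\Phi+C\left(\sqrt{\varepsilon+\eta}+\sigma_R+R^{-2}\right).$$

*(b) For each $\delta\in[0,1]$ there are bounded constants $K_\lambda(\delta)$, independent of $\varepsilon$, with the following property. If $|K_\lambda-K_\lambda(\delta)|\le\zeta$ for all links and $\varepsilon\le\zeta\le\delta$, the nearest-neighbor model (1) has*
$$F(R)\ge\Phi-C\left(\zeta/\delta+R^2\sqrt\delta+\sigma_R+R^{-1}\right).$$

*(c) At $K_\lambda=K_\lambda(0)$, adding a suitable number-conserving, exponentially decaying interaction of strength $O(\varepsilon^3)$ gives $F(L)\ge\Phi-C\varepsilon$ for all $L$.*

*(d) For any $K_\lambda$, adding a mean-field Josephson coupling $-(g/M)\sum_{p,q}\Delta_p^\dagger\Delta_q$ with $g>0$ gives $F(L)\ge\Phi-C(\varepsilon+\varepsilon^2/g)$ for all $L$.*

Thus $\Phi$ is the largest order parameter compatible with each kind of impurity, and (b)–(d) give three ways to attain it. For $0<c\le x$,

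$$
\Phi_{\rm mag}-\Phi_{\rm nonmag}=2\alpha^2c\,(1-4x-2c)>0,\tag{9}
$$

while for $c\ge x$ we have $\Phi_{\rm nonmag}=0<\Phi_{\rm mag}$. The initial slopes are

$$
\frac{d\Phi_{\rm nonmag}}{dc}=-2\alpha^2,\qquad\frac{d\Phi_{\rm mag}}{dc}=-8x\alpha^2 .\tag{10}
$$

Part (a) holds for every choice of weak couplings. The comparison can therefore be made with the same host couplings and the same impurity sites. In particular, (a) and (d) with $g=\varepsilon$ give $F(L)=\Phi+O(\sqrt\varepsilon+L^{-2})$ for both kinds of impurity, at fixed $\varepsilon$ and with no tuning of the $K_\lambda$.

We first prove the upper bound, leaving the case of vacancies with $x<c$ to the end. Let $h_p\ge0$ be the Hamiltonian of plaquette $p$, minus $\mu$ times its hole number, shifted to have minimum zero. Let $P_p$ project onto its kernel, and put $Q_p=1-P_p$ and $\mathcal Q=\sum_pQ_p$.

By Lemma 1, the kernel is spanned by $|0\rangle,|2\rangle$ on a clean plaquette and by the one-hole singlet for a vacancy. For a magnetic impurity it is the undoped ground space. That space is a single multiplet of spin $S-1/2$, by the Lieb–Mattis theorem for connected bipartite antiferromagnets [12].

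At fixed hole number, and up to a constant,

$$
H=H_0+\varepsilon T+\varepsilon^2W,\qquad H_0=\sum_ph_p\ge\gamma\mathcal Q,
$$

with $\gamma>0$. Here $T$ and $W$ are the hopping and exchange on the links.

On clean plaquettes put $b_p=|0\rangle\langle2|$ and $m_p=b_p^\dagger b_p$; on the others set both to zero. We write $O(\mathcal Q)$ for an operator lying between $\pm C\mathcal Q$. Counting holes gives

$$
\sum_pm_p=\nu M+O(\mathcal Q).\tag{11}
$$

The sector contains a state with $H_0=0$. Hence the density of excited plaquettes, $f=\langle\mathcal Q\rangle/M$, is at most $C(\varepsilon+\eta)$ in a ground state.

Since $P_p\Delta_pP_p=\alpha b_p^\dagger$, the Schwarz inequality gives, in any state,

$$
F(R)=\alpha^2R^{-4}\ \overline{\sum_{p\ne q\in\Lambda}\langle b_p^\dagger b_q\rangle}+O\!\left(\sqrt f+R^{-2}\right).\tag{12}
$$

Let $m_\Lambda=\sum_{p\in\Lambda}m_p$. The sum in (12) connects each configuration to at most $m_\Lambda(G_\Lambda-m_\Lambda)$ others, with unit amplitude. It is therefore bounded above by that operator, as in Yang's bound [13]. Replacing $G_\Lambda/R^2$ by $1-y$ costs at most $C\sigma_R$. Concavity of $u(1-y-u)$, together with (11), now gives (a).

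For vacancies with $x<c$, replace $\mu$ by $\mu+w_1$, with $w_1<0$ from (4). The kernel then consists of $|0\rangle$ on clean plaquettes, and of states with zero or one hole on the others. The sector again contains a state with $H_0=0$, but now $P_p\Delta_pP_p=0$ everywhere. So $F(R)\le C(\sqrt f+R^{-2})$, which completes (a). The lower bounds are trivial in this case, and we exclude it from now on.

The lower bounds require the effective pair Hamiltonian with a controlled remainder. For a set $Z$ of plaquettes put $h_Z=\sum_{p\in Z}h_p$, $P_Z=\prod_{p\in Z}P_p$ and $Q_Z=1-P_Z$. Inverses of $h_Z$ are taken on the range of $Q_Z$.

Each $P_p$ has a definite fermion parity, so $P_\lambda T_\lambda P_\lambda=0$. The generator $A_1=\sum_\lambda(h_\lambda^{-1}T_\lambda P_\lambda-{\rm h.c.})$ therefore satisfies

$$
T+[A_1,H_0]=\sum_\lambda Q_\lambda T_\lambda Q_\lambda .
$$

Write $W+[A_1,T]+\frac12[A_1,[A_1,H_0]]=\sum_ZY_Z$, where $Z$ is a link or a union of two adjacent links. In the second case $Y_Z$ changes the parity of both outer plaquettes, so $P_ZY_ZP_Z=0$. For a link,

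$$
P_\lambda Y_\lambda P_\lambda=P_\lambda\left(W_\lambda-T_\lambda h_\lambda^{-1}T_\lambda\right)P_\lambda .
$$

Let $A_2=\sum_Z(h_Z^{-1}Q_ZY_ZP_Z-{\rm h.c.})$ and $U=\exp(\varepsilon A_1+\varepsilon^2A_2)$. Expanding in commutators gives

$$
UHU^\dagger=H_0+O(\varepsilon\mathcal Q)+\varepsilon^2\sum_\lambda P_\lambda Y_\lambda P_\lambda+V_3 .\tag{13}
$$

The second term collects all the terms $Q_Z(\cdots)Q_Z$.

The generator is a sum of even local operators of size $O(\varepsilon)$. Its $n$-fold commutator with a local term thus has norm at most $(C\varepsilon)^nn!$, and each contribution involves $O(n)$ plaquettes. Consequently $V_3$ and $U^\dagger V_3U$ are exponentially decaying interactions of strength $O(\varepsilon^3)$, with norm at most $C\varepsilon^3M$. Likewise $\|U\Delta_pU^\dagger-\Delta_p\|\le C\varepsilon$, so applying $U$ to a state changes $F$ by at most $C\varepsilon$.

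On a clean link $\lambda=(p,q)$, let $a$ and $a'$ be the diagonal elements of $T_\lambda h_\lambda^{-1}T_\lambda$ with one and two pairs, and let $\tau$ be its off-diagonal element. The element with no pairs is zero.

We need $\tau>0$. For sites $i,j$ on one side of a plaquette, define

$$
g_{ij}(u)=\langle2|\tilde c_{i\downarrow}e^{-uh_p}\tilde c_{j\uparrow}|0\rangle .
$$

Both $|0\rangle$ and $|2\rangle$ are singlets, and both are even under the horizontal and vertical mirrors. Hence $g_{ij}=g_{ji}$, the function is the same on opposite sides, and exchanging the spin labels reverses its sign.

Insert $h_\lambda^{-1}=\int_0^\infty e^{-uh_\lambda}du$. The sign from reordering the fermion operators cancels the sign from the spin labels, leaving

$$
\tau=2\sum_{i,j}\int_0^\infty|g_{ij}(u)|^2\,du>0 .\tag{14}
$$

The inequality is strict because $|g_{ij}(0)|=|\alpha|/(4\sqrt2)$ for $i\ne j$. A rotation by $90^\circ$ changes only the sign of $g$, so $\tau$ is the same in both directions.

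The exchange on the link contributes $-\frac12K_\lambda(1-m_p/2)(1-m_q/2)$. Put $\rho=\nu/(1-y)$ and $z_p=m_p-\rho$. Let $\Pi_{pq}$ be the unitary that exchanges two clean plaquettes. On the range of $P_pP_q$,

$$
b_p^\dagger b_q+b_q^\dagger b_p=m_p+m_q-2m_pm_q-(1-\Pi_{pq}).\tag{15}
$$

On every clean link choose

$$
K_\lambda(\delta)=8\,(2a-a'+2\tau-\delta).\tag{16}
$$

Up to a constant, $P_\lambda Y_\lambda P_\lambda$ then acts as

$$
\tau(1-\Pi_\lambda)+\delta\,z_pz_q+v\,(m_p+m_q),\qquad v=K_\lambda(\delta)/4-a-\tau+\delta\rho .
$$

At $\delta=0$ this is a pseudospin Heisenberg ferromagnet, the boundary between superfluidity and phase separation. That soluble point is standard; see Ref. [14] for a recent use. It is useful here because it remains soluble on a diluted lattice.

Next consider a link between a clean plaquette $p$ and an impurity plaquette. Charge conservation and spin-rotation invariance force $P_\lambda Y_\lambda P_\lambda$ to act as a constant plus $v_\lambda m_p$. The coefficient $v_\lambda$ is affine in $K_\lambda$, with slope $\frac18\sum_j\langle n_j\rangle>0$. The sum runs over the host sites of the impurity plaquette that face $p$. We define $K_\lambda(\delta)$ on these links by $v_\lambda=v$.

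Every clean plaquette now feels the same potential $4v$. By (11), its total is a constant up to $O(\mathcal Q)$. For $K_\lambda=K_\lambda(\delta)$ we obtain

$$
UHU^\dagger-V_3=E_*+H_0+O(\varepsilon\mathcal Q)+\varepsilon^2{\sum_\lambda}'P_\lambda\left[\tau(1-\Pi_\lambda)+\delta z_pz_q\right]P_\lambda ,\tag{17}
$$

where $E_*$ is a constant and the primed sum runs over clean links. For small $\varepsilon$, $H_0+O(\varepsilon\mathcal Q)\ge\gamma\mathcal Q/2$.

Let $\chi$ be a state with $\mathcal Q=0$ in which $N=\nu M$ pairs are distributed symmetrically over the $G=(1-y)M$ clean plaquettes. Then

$$
\Big\|\sum_p\Delta_p\chi\Big\|^2\ge\alpha^2(N+1)(G-N)\ge M^2\Phi,\qquad\langle z_pz_q\rangle_\chi=-\frac{\rho(1-\rho)}{G-1}\le0 .\tag{18}
$$

To prove (c), add $-U^\dagger V_3U$ to $H$ and set $\delta=0$. The clean plaquettes are connected, because any path can detour around an impurity plaquette through its eight clean neighbors. By (17), the ground states are exactly the states $U^\dagger\chi$, and (18) gives the claim.

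To prove (d), use (13) for arbitrary $K_\lambda$. It gives $H\ge-C\varepsilon^2M$, while $U^\dagger\chi$ has $\langle H\rangle\le C\varepsilon^2M$. The variational principle yields $gMF(L)\ge gM(\Phi-C\varepsilon)-C\varepsilon^2M$, which is the claim.

It remains to prove (b), where no term is added. Construct $U$ from the couplings $K_\lambda(\delta)$. The actual couplings change $H$ by at most $C\varepsilon^2\zeta M$ in norm. Let $\psi$ be the image of a ground state under $U$, and take all expectations in $\psi$. Define

$$
e_1=\frac1M{\sum_\lambda}'\langle P_\lambda(1-\Pi_\lambda)P_\lambda\rangle\ge0,\qquad e_2=\frac1M{\sum_\lambda}'\langle P_\lambda z_pz_qP_\lambda\rangle\ge-2 .
$$

Comparison with $\chi$ in (17) gives $\gamma f/2+\varepsilon^2(\tau e_1+\delta e_2)\le C\varepsilon^2\zeta$. Therefore

$$
f\le C\varepsilon^2,\qquad e_1\le C\delta,\qquad e_2\le C\zeta/\delta .\tag{19}
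$$

The bound on $e_1$ makes $\psi$ nearly symmetric inside each block. Put $D_\lambda=\|(1-\Pi_\lambda)\psi\|$, so that

$$
D_\lambda^2\le2\langle P_\lambda(1-\Pi_\lambda)P_\lambda\rangle+4\langle Q_\lambda\rangle .
$$

Let $D_\Lambda$ be the sum of $D_\lambda$ over the clean links of $\Lambda$ enlarged by one layer. By (19) and the Schwarz inequality, $\overline{D_\Lambda}\le CR^2\sqrt\delta$.

Two clean plaquettes of $\Lambda$ are joined by a self-avoiding clean path in the enlarged block. Their transposition is a product of exchanges along this path, each used at most twice. So $\|(1-\Pi_{pq})\psi\|\le2D_\Lambda$. Any ordered pair of distinct clean plaquettes can be moved to any other by two transpositions. Hence the expectation of a bounded two-plaquette operator is the same for all such pairs in $\Lambda$, up to $CD_\Lambda$.

Choose one clean link $(p,q)$ in each block, and set

$$
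u_\Lambda=\langle z_p\rangle,\qquad s_\Lambda=\langle z_pz_q\rangle,\qquad k_\Lambda={\rm Re}\langle b_p^\dagger b_q\rangle .
$$

Write $\approx$ for equality up to $C(R^2\sqrt\delta+\sigma_R+R^{-1})$. A block contains $G_\Lambda$ clean plaquettes and $2R^2-4(R^2-G_\Lambda)+O(R)$ clean links. Averaging over blocks, and using (11) and (12), gives

$$
(1-y)\,\bar u\approx0,\qquad(2-4y)\,\bar s\approx e_2,\qquad F(R)\approx\alpha^2(1-y)^2\,\bar k .
$$

Equation (15) gives

$$
\bar k\approx\rho(1-\rho)+(1-2\rho)\,\bar u-\bar s .
$$

Now $2-4y\ge1$, $e_2\le C\zeta/\delta$ and $\alpha^2(1-y)^2\rho(1-\rho)=\Phi$. This proves (b), and with it the theorem. ∎

The two terms responsible for (10) have a simple meaning. Either impurity removes one plaquette from those available to the pairs, which produces the $-4c$ in (8). A vacancy also removes a carrier. The three remaining spins of its plaquette gain energy by releasing an electron and forming a singlet, and by (4) this gain always exceeds the cost of taking a hole from a pair. A magnetic impurity with $J'\ge J/3$ stabilizes the undoped plaquette enough to prevent this. The sufficient value $J/3$ is close to the threshold found numerically on the uniform lattice [5].

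The theorem does not cover the uniform lattice, $\varepsilon=1$, where the ordering of Ref. [6] remains a numerical result. For the strictly nearest-neighbor model, (b) requires weak exchange constants near the values $K_\lambda(\delta)$, whose signs we have not determined. It then gives order up to any prescribed distance on an infinite lattice, and long-range order if $\varepsilon,\delta,\zeta/\delta\to0$ before $L\to\infty$. Long-range order at fixed $\varepsilon$ is proved only with the small additional terms of (c) or (d). Equation (10) concerns the zero-temperature order parameter rather than $T_c$.

In summary, we have proved for the plaquette $t$–$J$ model that nonmagnetic impurities suppress $d$-wave order more strongly than spin-1/2 or spin-1 impurities, at finite doping and finite concentration and uniformly in the lattice size. The difference is due to one trapped hole per vacancy. It gives the optimal order parameter (8), a ratio $1/(4x)$ of initial suppression rates, and the loss of order at $c=x$, where magnetic impurities on the same sites leave it finite.
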